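# A Universal Dynamical Thermostat for Financial Asset Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a deterministic thermostat can reproduce any stochastic price model with continuous paths, stationary ergodic returns and full support. The price is coupled to three thermostat variables, which obey an autonomous, real-analytic, ergodic system of differential equations. The log-price stays within a prescribed distance $\varepsilon$ of the stochastic model for all time. Two thermostat variables cannot do this. As a consequence we obtain deterministic prices with any tail exponent $\alpha>2$, any volatility memory exponent $0<\beta<1$, nonlinear moment scaling and Gaussian aggregation.

## Introduction

Theories of price formation are judged by a few statistical regularities which very different markets have in common. These concern the log-returns

$$r_\tau(t)=\log p(t+\tau)-\log p(t),$$

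with time measured in trading days. The probability that $|r_\tau|$ exceeds $x$ falls off like $x^{-\alpha}$, with $\alpha$ near 3. Returns are almost uncorrelated, while the correlations of their absolute values decay like $\mathrm{lag}^{-\beta}$, with $\beta$ roughly between 0.1 and 0.5. The moments $\langle|r_\tau|^q\rangle$ scale in $\tau$ with exponents that are nonlinear in $q$. For large $\tau$ the distribution becomes Gaussian.

Thurner [1] proposed that these facts need no source of randomness. His model is

$$\dot p=\mu p-c\,p\,\xi_1,\qquad \dot\xi_1=\frac{p-\mathcal T_0}{\tau_1^2}-\xi_1\xi_2,\qquad \dot\xi_2=\frac{\xi_1^2-\mathcal T_1}{\tau_2^2},\tag{1}$$

where $\mathcal T_0$ is the fundamental value of the asset and $\mathcal T_1$ measures inverse risk aversion. Simulations of about a thousand days, with $\mathcal T_0=\mathcal T_1$ growing exponentially, showed fat tails, a slowly decaying volatility correlation over 100 lags, and multiscaling.

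Here we prove a much stronger form of this proposal. We keep the price equation, replace the explicit time dependence by a third thermostat variable, and construct new feedback laws. The resulting price follows a given stochastic model path by path, with an error that never accumulates.

The next section reviews earlier work and shows why the feedback laws should be changed. We then state and prove the main theorem, derive the stylized facts from it, and discuss its limits. Throughout, $\langle\cdot\rangle$ denotes expectation, $\|\cdot\|_2$ the $L^2$ norm, and $f\asymp g$ means that $f/g$ lies between two positive constants.

## Existing treatments

*Approach 1: Stochastic volatility.* Proofs of the stylized facts are available for Brownian motion run on a random clock [2,3]. Multifractal clocks give nonlinear scaling and power tails [4,5]. The model of Andreoli, Caravenna, Dai Pra and Posta [6] gives a piecewise linear scaling function and slow volatility decay up to a cutoff. All these models are driven by noise.

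*Approach 2: Deterministic markets.* Heterogeneous agents can generate chaotic prices [7], and (1) is built on the Nosé–Hoover thermostat [8]. Rigorous work on that thermostat has found invariant tori [9] and horseshoes [10]. To our knowledge, the facts listed above have not been proved for any deterministic differential equation. For (1) with constant temperatures, two of them fail.

**Proposition 1.** *Let $\mu=0$, and let $c,\mathcal T_0,\mathcal T_1$ be positive constants. For Lebesgue-almost every initial condition of (1), the long-run distribution of $r_\tau$ has sub-Gaussian tails, and its second moment is bounded in $\tau$.*

Nonzero uncorrelated daily returns would make this second moment grow linearly.

*Proof.* Put $H=(p-\mathcal T_0\log p)/(c\tau_1^2)+\xi_1^2/2+\tau_2^2\xi_2^2/2$. Then $\dot H=-\mathcal T_1\xi_2$, so solutions exist for all time. In the coordinates $(\log p,\xi_1,\xi_2)$ the divergence is $-\xi_2$. Hence, as in [8], the integrable density $e^{-H/\mathcal T_1}$ is invariant.

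Under this density $\xi_1$ is centred Gaussian with variance $\mathcal T_1$. Since $r_\tau(0)=-c\int_0^\tau\xi_1\,dt$, Jensen's inequality gives $\langle\exp(r_\tau^2/4c^2\tau^2\mathcal T_1)\rangle\le\sqrt2$. Also $\langle(\log p)^2\rangle<\infty$. By Birkhoff's theorem both quantities have finite time averages along almost every orbit, which gives the two claims. ∎

*Approach 3: Randomness out of dynamics.* Fast chaotic flows produce diffusions in a scaling limit [11]. Sums along quickly mixing systems can be coupled to Brownian motion with error $O((\log t)^a)$, $a\ge2$ [12]. Recent invariance principles cover measurable observables of arbitrary aperiodic systems [13] and analytic flows of zero entropy [14]. These results are asymptotic, and say nothing about daily returns.

Closest to our work are Arnoux, Ornstein and Weiss [15], who realize every ergodic flow as a smooth flow on an open surface, and Ornstein and Weiss [16], who compare deterministic and random paths at most times. A measurable isomorphism, however, does not make the rate of return a smooth variable, and it gives no bound on the accumulated price error. We obtain both, on a fixed Euclidean phase space.

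Our construction uses cutting and stacking [15], successive conjugations in the manner of Anosov and Katok [17], and Whitney's Gaussian smoothing [18]. Fitting exceptional orbits into unused time is in the spirit of Alpern's tower arguments [19]. Full support is used for uniform approximation of prices, in a different problem, in [20].

## The universal thermostat model

We consider the autonomous system

$$\dot p=\mu p-c\,p\,\xi_1,\qquad \dot\xi=V(\xi),\qquad \xi=(\xi_1,\xi_2,\xi_3)\in\mathbb R^3,\tag{2}$$

with given $\mu\in\mathbb R$ and $c>0$. We call $V$ a *thermostat* if it preserves a positive probability density $\rho$.

A *target* is a continuous process $(X(t))_{t\in\mathbb R}$ with $X(0)=0$, stationary ergodic increments and *full support*. The last condition means that, on every interval $[0,L]$, the process stays within any given distance of any given continuous path from $0$ with positive probability. Brownian motion run on an independent, continuous, strictly increasing clock always has full support.

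For the proof we adjoin independent *noise* to $X$. This is a unit Poisson process of points (time, level) in $\mathbb R\times(0,\infty)$, each carrying an infinite sequence of independent uniform marks. The joint time shift $S_t$ is ergodic, and it is mixing if the increments of $X$ are mixing. Let $\mathcal F_L$ be generated by the increments of $X$ and the noise during $[-L,L]$. The noise does not appear in (2).

**Theorem 1.** *For every target $X$ and every $\varepsilon>0$ there are a vector field $V$ and a positive probability density $\rho$ on $\mathbb R^3$, both extending to entire functions, with the following properties.*

*(i) Every solution of (2) exists for all time. The flow of $V$ preserves $\rho$ and is ergodic. It is mixing if the increments of $X$ are mixing.*

*(ii) There is an initial condition $\xi(0)$ with density $\rho$, defined on the probability space of $X$ and the noise, such that almost surely*

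$$\bigl|\log p(t)-\log p(0)-X(t)\bigr|\le\varepsilon\qquad\text{for all }t\in\mathbb R .$$

*(iii) For each $t$, almost surely $\log p(t)-\log p(0)=X(t)+E(t)-E(0)$. Here $E(t)=E(0)\circ S_t$, $|E|\le\varepsilon/2$, and*

$$\bigl\|E(0)-\langle E(0)\mid\mathcal F_L\rangle\bigr\|_2\le\varepsilon/L\qquad(L\ge1).$$

Since $\rho>0$, the theorem describes Lebesgue-almost every initial condition. Part (iii) says that the error is nearly local in time. This will let us transfer correlation exponents at arbitrarily long lags.

The dimension is optimal.

**Proposition 2.** *Statement (ii) fails for every target and every $\varepsilon$ if $V$ is a $C^1$ thermostat in the plane.*

*Proof.* Almost every point is recurrent. By Poincaré–Bendixson theory, a recurrent planar orbit is an equilibrium or is periodic. Along such an orbit $\log p$ has bounded derivative. But by full support and ergodicity, the increments $X(t+1)-X(t)$ are almost surely unbounded. ∎

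### Proof of Theorem 1

Replacing $X$ by $(\mu t-X)/c$ and $\varepsilon$ by $\varepsilon/c$, we may prove the theorem with $\int_0^t\xi_1$ in place of $\log p(t)-\log p(0)$.

We build the flow on an increasing sequence of flow boxes. At each stage, the orbit segments in the box are matched with time intervals of the target. The next box strings these segments together in the order in which the target uses them. Smoothness forces a thin set of additional orbits upon us, and full support provides room for them in the target.

#### Three tools

Let $\Pi_\lambda$ be the set of times of the noise points of level at most $\lambda$. All random objects below are stationary, that is, covariant under $S_t$. Each random choice is made with a mark not used before.

A random function of time, or a family of labelled intervals, has *range* $(\lambda,a)$ if two conditions hold:

- It is supported in the closed $a$-neighbourhood of $\Pi_\lambda$.
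- On each component of that neighbourhood, it is a fixed function of the increments of $X$ and the marked points of level at most $\lambda$ in the component.

This property persists when $\lambda$ and $a$ increase. Put

$$\|U\|_*=\|U\|_2+\sup_{L\ge1}L\,\|U-\langle U\mid\mathcal F_L\rangle\|_2 .$$

**Lemma 1.** *Among processes $Z$ with a fixed range and $|Z|\le\varepsilon$, we have $\|Z(0)\|_*\to0$ as $\|Z(0)\|_2\to0$.*

*Proof.* Suppose that each of $[-L,0]$ and $[0,L]$ contains an interval of length $3a$ free of $\Pi_\lambda$. Then $Z(0)$ is determined by the data in $[-L,L]$. This event belongs to $\mathcal F_L$ and fails with probability exponentially small in $L$. Therefore

$$\|Z(0)-\langle Z(0)\mid\mathcal F_L\rangle\|_2\le\min\bigl(\|Z(0)\|_2,\;Ce^{-L/C}\bigr),$$

where $C$ depends only on the range and on $\varepsilon$. ∎

The *label intensity* of a family of labelled intervals is the measure which gives, for each set of labels, the expected number of intervals with those labels starting in unit time.

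**Lemma 2 (placement).** *Fix a range $(\lambda,a)$ and constants $L,M$. There is $\kappa>0$ with the following property. Let $\nu$ be a measure of mass at most $\kappa$ on labels $z\in\mathbb R^2$. Let $g_z:[0,b_z]\to\mathbb R$ be a measurable family of $M$-Lipschitz paths with $g_z(0)=0$ and $b_z\le L$.*

*Then there are intervals $[s,s+b_z]$ with label intensity $\nu$, and a continuous process $Z$ with $|Z|\le\varepsilon/4$, such that $X+Z$ has the increments of $g_z$ on each interval. Both have range $(\lambda+1,a+L+2)$. The intervals $[s,s+L+1]$ are disjoint, miss the $a$-neighbourhood of $\Pi_\lambda$, and support $Z$. Moreover, $\|Z(0)\|_*\to0$ as the mass of $\nu$ tends to zero.*

*Proof.* Extend the paths by constants to $[0,L]$. The $M$-Lipschitz paths from $0$ form a compact set. Cover it by finitely many uniform balls of radius $\varepsilon/8$ centred in it, and partition the labels into corresponding classes.

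Take the points $s\in\Pi_{\lambda+1}\setminus\Pi_\lambda$ that have no other point of $\Pi_{\lambda+1}$ within distance $a+L+2$. Assign to each one a ball at random. Call $s$ *suitable* if $X(s+\cdot)-X(s)$ lies in its ball. By independence and full support, the suitable points for each ball have positive intensity. Let $\kappa$ be the least of these intensities.

Thin the suitable points of each ball until their intensity is the $\nu$-mass of its class. Draw their labels from $\nu$ conditioned on that class. Set

$$Z(s+t)=g_z(t)-X(s+t)+X(s)\qquad(0\le t\le b_z),$$

and let $Z$ return linearly to zero during the next unit of time. Finally, $\mathbb P(Z(0)\ne0)$ is at most $L+1$ times the mass of $\nu$, so Lemma 1 applies. ∎

We also need the *disc theorem* [21]. It states that two orientation-preserving embeddings of a finite disjoint union of closed $m$-balls into a connected oriented $m$-manifold without boundary, $m\ge2$, differ by a compactly supported diffeomorphism. The last tool is a variant of Moser's theorem [22].

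**Lemma 3.** *Let $W$ and $D$ be closed discs with positive area forms of equal total mass. Let each contain in its interior finitely many disjoint smooth closed discs, matched in pairs of equal area. Then some area-preserving diffeomorphism $W\to D$ carries each small disc onto its partner.*

*Proof.* By the disc theorem we may assume that $W=D$ and that partners coincide. Write the difference of the two forms as $\omega_1-\omega_0=d\vartheta$. By Stokes' theorem, $\vartheta$ integrates to zero around each boundary circle. After subtracting an exact form, it vanishes on vectors tangent to these circles.

Put $\omega_t=\omega_0+t\,d\vartheta$ and define $v_t$ by $\omega_t(v_t,\cdot)=-\vartheta$. This field is tangent to all the circles, and its time-one map pulls $\omega_1$ back to $\omega_0$. ∎

#### The stages

Stage $n\ge1$ consists of the following data.

**(A) A field.** We have an entire divergence-free field $J$ and an entire function $u$, both real on $\mathbb R^3$. Put $\rho=e^u$ and $V=J/\rho$. At a finite stage $\rho$ need not be integrable.

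**(B) A flow box.** We have a closed round disc $D\subset\mathbb R^2$, a smooth function $\ell>0$ on $D$, and the box

$$B=\{(z,t):z\in D,\ 0\le t\le\ell(z)\}.$$

An orientation-preserving embedding $\Phi:B\to\mathbb R^3$ satisfies $\partial_t\Phi=V\circ\Phi$. Its image $K$ contains the ball of radius $3n$ about the origin. Since $\operatorname{div}J=0$, we have $\Phi^*(\rho\,d\xi)=\omega\wedge dt$ for a positive area form $\omega$ on $D$.

**(C) A matching.** We have disjoint time intervals $[s,s+\ell(z)]$, called *blocks*, with label intensity $\omega$. We also have a continuous process $E$ with $\|E\|_\infty<\varepsilon/2$. The blocks and $E$ have some range $(\lambda,a)$. On each block, $Y=X+E$ satisfies

$$Y(s+t)-Y(s)=\int_0^t\Phi_1(z,v)\,dv,\tag{3}$$

where $\Phi_1$ is the first component of $\Phi$.

For $t$ in a block, put $\pi_n(t)=\Phi(z,t-s)$. Averaging over the starting time of the block gives

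$$\mathbb P\bigl(\pi_n(0)\text{ is defined and lies in }O\bigr)=\int_{O\cap K}\rho\,d\xi\tag{4}$$

for every Borel set $O$.

For stage 1, take $V=(0,0,1)$, $D$ of radius 3, $\ell=6$, $\Phi(z,t)=(z,t-3)$, and $\rho$ a small constant. Lemma 2 supplies the matching, with $\|E(0)\|_*\le\varepsilon/2$.

We now pass from stage $n$ to stage $n+1$. The process $E$ will be changed three times, and each change will have $\|\cdot\|_*$-norm at most $\varepsilon_n=2^{-n}\varepsilon/6$ at time $0$. The parameters are chosen in the order shown in the table.

| Parameter | Role |
|---|---|
| $R$ (large) | radius of the time cells |
| $\mathcal C$ (large) | compact set of retained cell records |
| $\eta$ (small) | accuracy of the new paths |
| $A$ (large) | size of the new box in $\mathbb R^3$ |
| $\sigma$ (small) | mesh for sorting the records |
| $\theta$ (small) | amount of additional orbits |
| $\varsigma$ (small) | variance of the Gaussian smoothing |

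*Step 1: Grouping the blocks.* Choose $R\ge\max(a+2,2^{n+4})$ with $e^{-2\lambda R}\le2^{-n-4}$. Call the components of the $R$-neighbourhood of $\Pi_\lambda$ *cells*. They have intensity at most $1/(2R)$, and they miss time $0$ with probability at most $2^{-n-4}$. Every block lies in a cell, at distance at least 2 from its ends.

The *record* of a cell $[t_0,t_0+b]$ consists of:

- its length $b$;
- the relative starting times $s_1<\dots<s_k$ and labels $z_1,\dots,z_k$ of its blocks, where $k=0$ is allowed;
- the path $g(t)=Y(t_0+t)-Y(t_0)$.

Rescale paths to $[0,1]$ and use the uniform topology. The possible records, subject to (3), to the margins of 2, and to the strict inequalities $s_j+\ell(z_j)<s_{j+1}$, then form a Polish space. The intensity of records is a finite measure on this space, hence tight.

Retain the cells with records in a compact set $\mathcal C$. Discard the other cells and erase their blocks, leaving $E$ unchanged. As $\mathcal C$ grows, the label intensity $\nu$ of the erased blocks tends to zero. So does the probability that $0$ lies in a discarded cell.

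Put the erased labels back by Lemma 2, applied with the range $(\lambda,R)$. For $g_z$ use the path (3), with a constant stretch of length 2 added at each end. Each new interval then contains one block. Add the resulting $Z$ to $E$.

The constants in the lemma do not depend on $\mathcal C$. We can therefore choose $\mathcal C$ so that the lemma applies, $\|Z(0)\|_*\le\varepsilon_n$, and both $\nu(D)$ and the probability of a discarded cell at $0$ are at most $2^{-n-4}$.

Call the retained cells and the new intervals *columns*. They are disjoint, and they contain all the blocks, whose label intensity is again $\omega$. Their records lie in a compact set, because the new records depend continuously on $z\in D$. In particular $k\le k_*$ for some $k_*\ge1$, the lengths are bounded, the gaps between blocks are bounded below, and the paths are equicontinuous.

*Step 2: Sorting the columns.* By Lemma 1, choose $\eta$ so that any change of $E$ by at most $2\eta$, with the present range, has norm at most $\varepsilon_n$ and preserves $\|E\|_\infty<\varepsilon/2$.

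For a record, the part of $[0,b-\frac12]$ outside its blocks consists of $k+1$ gaps. Divide each gap into the same number of equal *pieces*. Let $\hat g$ equal $g$ on the blocks and interpolate $g$ linearly on each piece. With enough pieces, $|g-\hat g|\le\eta$ for every record. The slopes on the pieces are uniformly bounded.

Now fix a solid cylinder

$$\Gamma=\{\xi_1^2+\xi_2^2\le A^2,\ |\xi_3|\le A\}.$$

Take it so large that its interior contains $K$ and the closed ball of radius $3(n+1)$, and so that every slope is the first coordinate of some point of $\operatorname{int}\Gamma\setminus K$.

Let $\sigma<\frac14$ be small compared with the shortest piece. Cut $D$ by a square grid into convex *tiles*, on each of which $\ell$ and $\Phi(\cdot,t)$ vary by at most $\sigma$. Partition the records into finitely many *types*. Within a type, $k$ and the tile of each $z_j$ are fixed, while $b$, the $s_j$ and $g$ vary by at most $\sigma$.

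Ignore types of zero intensity. Let type $i$ have intensity $\nu_i$, and choose a representative record $(b_i,s_{ij},z_{ij},g_i)$ with $k_i$ blocks. Counting blocks gives, for each tile $Q$,

$$\omega(Q)=\sum_{(i,j):\,z_{ij}\in Q}\nu_i .\tag{5}$$

*Step 3: Stacking the box.* Let $\theta>0$ be small. By (5), slicing each tile gives disjoint smooth closed discs $\Delta_{ij}$, each in the interior of the tile of $z_{ij}$, with $\omega(\Delta_{ij})=(1-\theta)\nu_i$. The rest of $D$ has area $\theta\,\omega(D)$.

We wind $D$ into a spiral ramp, so that $\Delta_{i1},\dots,\Delta_{ik_i}$ lie above one another. Let

$$W=\{w\in\mathbb C:|w|\le k_*\},\qquad \Psi(w)=\exp(2\pi\sqrt{-1}\,w),$$

and let $D'$ be a closed disc about $0$ containing $\Psi(W)$ in its interior.

For each $0\le k\le k_*$, there is an open subset of $D'$ whose points have exactly $k$ preimages in $W$, none on $\partial W$. For $k\ge1$, use the points at distances $\frac12,\frac32,\dots,k-\frac12$ along a horizontal chord of length $k$. For $k=0$, use a neighbourhood of $0$.

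Choose disjoint small closed round discs $\Delta_i'\subset\operatorname{int}D'$, independently of $\theta$, with $\Delta_i'$ in the set for $k_i$. Denote the preimages of $\Delta'_i$ in $W$, from left to right, by $W_{i1},\dots,W_{ik_i}$.

Scale the standard area form of the plane so that its pullback by $\Psi$ gives $W\setminus\bigcup W_{ij}$ the mass $\theta\,\omega(D)$. For small $\theta$ we can then add positive bumps inside the $\Delta_i'$ to get a form $\omega'$ with

$$\omega'(\Delta_i')=(1-\theta)\nu_i,\qquad \omega'\Bigl(D'\setminus\bigcup\Delta_i'\Bigr)=O(\theta).\tag{6}$$

Lemma 3 gives a diffeomorphism $h:W\to D$ with $h(W_{ij})=\Delta_{ij}$ and $h^*\omega=\Psi^*\omega'$.

Next we need smooth heights $s:W\to\mathbb R$ and $\ell':D'\to(0,\infty)$ satisfying

$$1\le s(w)\le\ell'(\Psi w)-\ell(hw)-1,\qquad s(w+1)>s(w)+\ell(hw),\tag{7}$$

the last inequality whenever $w,w+1\in W$. We also want $s=s_{ij}$ on $W_{ij}$ and $\ell'=b_i-\frac12$ on $\Delta_i'$.

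The function $s(w)=1+(1+\max\ell)(\operatorname{Re}w+k_*)$ and a large constant $\ell'$ satisfy (7) everywhere. The desired constants satisfy (7) strictly over $\Delta_i'$, since $|\ell(hw)-\ell(z_{ij})|\le\sigma$ on $W_{ij}$. Hence they satisfy it over a neighbourhood of $\Delta'_i$. The inequalities are convex in $(s,\ell')$, so we may join these solutions using cutoff functions on $D'$. The resulting $\ell'$ has an upper bound independent of $\theta$.

Let $B'$ be the box over $D'$ of height $\ell'$. By (7) and the convexity of $W$, the formula

$$\iota(hw,t)=(\Psi w,\;s(w)+t)$$

embeds $B$ in the interior of $B'$. This map preserves $\partial_t$ and pulls $\omega'\wedge dt$ back to $\omega\wedge dt$.

*Step 4: Positioning the box.* For each piece $I$ of the representative of type $i$, let $I^-$ be $I$ shortened by $2\sigma$ at each end. The cylinders $\Delta_i'\times I^-$ lie in the interior of $B'$. They are disjoint from one another and from $\iota(B)$.

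There is an orientation-preserving diffeomorphism $\Phi'$ of $\mathbb R^3$ such that:

- $\Phi'(B')=\Gamma$;
- $\Phi'\circ\iota=\Phi$ on $B$;
- on each $\Delta_i'\times I^-$, the component $\Phi'_1$ is within $\sigma$ of the slope of $\hat g_i$ on $I$.

To obtain it, first map $B'$ onto $\Gamma$ by rescaling the base and the vertical fibres. Both $\iota$ and $\Phi$ extend to embeddings of a smooth closed ball around $B$. Enclose the small cylinders in further disjoint smooth balls. Now apply the disc theorem in $\operatorname{int}\Gamma$. Send the first ball to its position under $\Phi$, and send the others to tiny disjoint balls outside it, located at the required values of $\xi_1$.

Define $V'=\Phi'_*\partial_t$ and $\rho'\,d\xi=\Phi'_*(\omega'\wedge dt)$. Then $J'=\rho'V'$ is smooth and divergence-free on $\mathbb R^3$, and $(J',\rho')=(J,\rho)$ on $K$.

Take $z\in\Delta_i'$. On the shortened pieces, $\Phi_1'(z,t)$ is within $\sigma$ of $d\hat g_i/dt$. The same holds on the old blocks away from their ends, because the labels lie in the same tiles. The remaining times have total length $O(\sigma)$, and there both functions are bounded by $A$. Hence

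$$\Bigl|\int_0^t\Phi_1'(z,v)\,dv-g_i(t)\Bigr|\le\eta+O(\sigma)\qquad(0\le t\le b_i-\tfrac12),\tag{8}$$

with an implied constant independent of $\sigma$ and $\theta$.

*Step 5: Restoring analyticity.* Write $J'-J=\operatorname{curl}F$. Let $\chi$ be a compactly supported cutoff equal to 1 near $\Gamma$, and let $G_\varsigma$ be the Gaussian kernel of variance $\varsigma$. Put

$$\tilde J=J+G_\varsigma*\operatorname{curl}(\chi F),\qquad \tilde u=u+G_\varsigma*\bigl(\chi(\log\rho'-u)\bigr).$$

These are entire, and $\operatorname{div}\tilde J=0$. As $\varsigma\to0$ they converge to $J'$ and $\log\rho'$, with all derivatives, near $\Gamma$.

The two functions being convolved vanish on $K$, and so on the real ball of radius $3n$. For complex $|\xi|\le n$ and real $|y|\ge3n$,

$$|G_\varsigma(\xi-y)|\le(2\pi\varsigma)^{-3/2}e^{-3n^2/(2\varsigma)}.$$

Thus the corrections tend to zero on the complex ball of radius $n$, as well as in $C^1(K)$. We require them to be at most $2^{-n}$ on that ball.

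Let $\tilde\Phi(z,t)$ be the time-$t$ solution of $\tilde V=e^{-\tilde u}\tilde J$ starting at $\Phi'(z,0)$. Then $\tilde\Phi\to\Phi'$ in $C^1(B')$. For small $\varsigma$, it is an embedding whose image $\tilde K$ contains $K$ and the ball of radius $3(n+1)$ in its interior. Its area form $\tilde\omega$ tends to $\omega'$. This gives (A) and (B) at stage $n+1$.

The margins in (7) also give, for small $\varsigma$:

$$\text{every solution starting in }K\text{ stays in }\operatorname{int}\tilde K\text{ for }|t|\le\tfrac12 .\tag{9}$$

Property (9) survives $C^1$-small changes of the field on $\tilde K$. At all later stages we take the corrections so small that their sum preserves it.

*Step 6: The new matching.* For small $\varsigma$, (6) gives $(1-2\theta)\nu_i\le\tilde\omega(\Delta_i')\le\nu_i$. Keep each column of type $i$ with probability $\tilde\omega(\Delta_i')/\nu_i$, and give it a label $z$ drawn from $\tilde\omega$ conditioned on $\Delta_i'$. Use marks of the first point of $\Pi_\lambda$ in the cell, or of the point that created the column.

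Forget the old blocks. A kept column starting at $t_0$ receives the new block $[t_0,t_0+b_i-\frac12]$. On it, redefine

$$Y(t_0+t)=Y(t_0)+\int_0^t\tilde\Phi_1(z,v)\,dv .$$

By (8), this changes $E=Y-X$ by at most $2\eta$ once $\sigma$ and $\varsigma$ are small. Let the change return linearly to zero during the next quarter unit of time, which is still inside the column. The range is unchanged, so this change has norm at most $\varepsilon_n$.

The labels outside $\bigcup\Delta_i'$ remain to be placed. Their total mass is $O(\theta)$. Their paths are $(A+1)$-Lipschitz, and their lengths are bounded independently of $\theta$. So Lemma 2, applied with the range reached in Step 1, has constants independent of $\theta$. For small $\theta$ it places all these labels, with a change of $E$ of norm at most $\varepsilon_n$.

Both uses of Lemma 2 act where $E$ was zero, so $\|E\|_\infty<\varepsilon/2$ is preserved. This gives (C) at stage $n+1$.

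For small enough $\sigma,\theta,\varsigma$ we have three further properties.

**(a)** The new blocks have intensity at most $2^{-n}$. Indeed their intensity is at most $1/(2R)+\nu(D)+O(\theta)$.

**(b)** Time $0$ lies in a new block with probability at least $1-2^{-n}$. It can fail to do so only by lying outside the cells, in a discarded cell, in a column removed by the thinning, or in the last unit of a cell. These events have total probability at most $2\cdot2^{-n-4}+2\theta+1/(2R)$.

**(c)** Outside an event of probability $2^{-n}$, if $\pi_n(0)$ is defined, then so is $\pi_{n+1}(0)$, and $|\pi_{n+1}(0)-\pi_n(0)|\le2^{-n}$.

To check (c), suppose that time $0$ lies in the $j$th old block of a kept cell of type $i$, more than $3\sigma$ from the ends of that block. Let $t$ be the time elapsed in the cell, and $z$ its new label. Then $\Phi'(z,t)=\Phi(z_*,t-s_{ij})$ for some $z_*\in\Delta_{ij}$. This $z_*$ lies in the tile of the old label $z_j$, and $|s_{ij}-s_j|\le\sigma$. So the distance in (c) is at most $O(\sigma)+\sup|\tilde\Phi-\Phi'|$. The excluded cases have probability at most $2^{-n-4}+2\theta+O(\sigma)$.

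*Step 7: The limit.* Index the data by the stage. The functions $J_n,u_n$ converge locally uniformly on $\mathbb C^3$ to entire functions $J,u$. Put $\rho=e^u$ and $V=J/\rho$.

The sets $K_n$ exhaust $\mathbb R^3$. By (9), a solution needs time at least $\frac12$ to get from $K_n$ out of $K_{n+1}$, in either time direction. Hence the flow $\varphi_t$ of $V$ is complete, and so is (2).

By (b), (c) and the Borel–Cantelli lemma, $\pi_n(0)$ is eventually defined and converges almost surely. Call its limit $\xi(0)$. Testing (4) against compactly supported continuous functions shows that $\xi(0)$ has density $\rho$. In particular $\int\rho=1$.

The variables $E_n(0)$ converge in $L^2$ to some $E(0)$, with

$$|E(0)|\le\varepsilon/2,\qquad \|E(0)\|_*\le\varepsilon/2+3\sum_{n\ge1}\varepsilon_n=\varepsilon .$$

Fix $t>0$. By (a) and (b), the interval $[0,t]$ lies in a single block of stage $n$ with probability tending to 1. On that event $\pi_n$ solves $\dot\xi=V_n(\xi)$ and (3) holds. Continuous dependence of solutions now gives, almost surely,

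$$\xi(0)\circ S_t=\varphi_t(\xi(0)),\qquad \int_0^t\bigl[\varphi_v(\xi(0))\bigr]_1\,dv=X(t)+E(t)-E(0).$$

The same follows for $t<0$ by stationarity.

The first identity makes $(\varphi_t,\rho)$ a factor of $(S_t,\mathbb P)$, which proves (i). The second proves (iii). It also gives (ii) for rational $t$, and hence for all $t$ by continuity. ∎

### Model features

By Theorem 1(ii), the returns of (2) differ from those of the target by at most $2\varepsilon$, at every time and every horizon. We now choose a target for which all the stylized facts hold together. Write $r(m)=r_1(m)$ for the daily returns, and draw $\xi(0)$ from $\rho$.

**Theorem 2.** *Fix $\alpha>2$, $0<\beta<1$ and $T\ge1$. There is a sequence $c_m\sim Cm^{-\beta}$, with $C>0$, such that for every $\delta>0$ some mixing system (2) as in Theorem 1 has the following properties.*

1. *Power tails. For every $\tau>0$, $\mathbb P(|r_\tau|>x)\asymp x^{-\alpha}$ as $x\to\infty$.*
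2. *Negligible return correlations. For all $m\ge1$, $|\operatorname{Cov}(r(0),r(m))|\le\delta m^{-\beta}$.*
3. *Long memory. For all $m\ge1$, $|\operatorname{Cov}(|r(0)|,|r(m)|)-c_m|\le\delta m^{-\beta}$. Thus for $\delta<C$ the volatility covariance is $\asymp m^{-\beta}$ as $m\to\infty$.*
4. *Multiscaling. For $1\le q<\alpha$ and $1\le\tau\le T$,*
$$\langle|r_\tau|^q\rangle\asymp T^{q/2}(\tau/T)^{\zeta(q)},\qquad \zeta(q)=\frac q2-\frac{q(q-2)}{2\alpha},$$
*with constants depending only on $q,\alpha,\beta$.*
5. *Gaussian aggregation. As $\tau\to\infty$, $r_\tau/\sqrt\tau$ converges in law to a nondegenerate centred Gaussian.*

Since the flow is mixing, these probabilities and moments are also the long-run averages over closing prices, for Lebesgue-almost every initial condition.

*Proof. The target.* Let $M$ be the lognormal multifractal measure with mean $dt$ and log-covariance $(4/\alpha)\log^+(T/|t|)$. We use the following known properties [4,5]. It is stationary, has no atoms, and gives positive mass to every interval. Its restrictions to intervals more than $T$ apart are independent. For $\tau\le T$ and $0<q<\alpha$,

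$$\langle M[0,\tau]^{q/2}\rangle=C_{q,\alpha}\,T^{q/2}(\tau/T)^{\zeta(q)}.$$

Finally, $x^{\alpha/2}\,\mathbb P(M[0,T]>x)$ has a finite positive limit [5, Theorem 1.4]. Covering intervals by translates of one another gives $\mathbb P(M[0,\tau]>x)\asymp x^{-\alpha/2}$ for every $\tau>0$.

To add long memory we use heavy-tailed durations, a standard device [23]. Independently of $M$, let *calm spells* start at Poisson rate $1/T$. Their durations are independent and exceed $x$ with probability $(1+x/T)^{-1-\beta}$. The number of spells covering a given interval of length $g$ is Poisson with mean

$$\Lambda(g)=\beta^{-1}(1+g/T)^{-\beta}.$$

Let $N(t)$ count the spells covering $t$. With an independent two-sided Brownian motion $\mathsf W$, put

$$\Theta(t)=\int_0^t2^{-N(s)}M(ds),\qquad X(t)=\mathsf W(\Theta(t)).$$

The clock is continuous and strictly increasing, so $X$ has full support. Its increments are stationary.

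Let $U,U'$ be determined by the increments of $X$ and the noise in two intervals at distance $g>T$. Let $\mathcal G$ be generated by the spells covering the gap between them. Given $\mathcal G$, the two variables are independent. Their conditional means are constant on the event that there is no such spell, which has probability at least $1-\Lambda(g)$. Subtracting these constants gives

$$|\operatorname{Cov}(U,U')|\le8\Lambda(g)\,\|\langle U\mid\mathcal G\rangle\|_\infty\,\|\langle U'\mid\mathcal G\rangle\|_\infty .\tag{10}$$

In particular the increments are mixing. Apply Theorem 1 with a small $\varepsilon\le1$.

*Claims 1, 4 and 5.* We have $\Theta(\tau)\le M[0,\tau]$, with equality when no spell meets $[0,\tau]$. That event is independent of $M$ and has positive probability, at least $e^{-1-1/\beta}$ if $\tau\le T$. Also $X(\tau)$ has the law of $\Theta(\tau)^{1/2}$ times an independent standard Gaussian. Claims 1 and 4 therefore hold for $X$. Claim 5 holds for $X$ because $\Theta(\tau)/\tau\to\langle2^{-N(0)}\rangle>0$ by the ergodic theorem.

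Since $|r_\tau(0)-X(\tau)|\le\varepsilon$, claims 1 and 5 pass to (2). Claim 4 passes by Minkowski's inequality when $\varepsilon\le\frac12\langle|X(1)|\rangle$.

*Correlations of the target.* Put $x_m=X(m+1)-X(m)$ and $c_m=\operatorname{Cov}(|x_0|,|x_m|)$. The $x_m$ are uncorrelated. Their absolute values have conditional mean at most $\langle M[0,1]\rangle^{1/2}=1$, given any collection of spells.

Let $j$ count the spells covering $[0,m+1]$. Then $(x_0,x_m)$ has the law of $2^{-j/2}(x_0',x_m')$, where the primed returns are computed without those spells and are independent of $j$. The remaining spells that meet both days have mean number $\Lambda(m-1)-\Lambda(m+1)=O(m^{-1-\beta})$. The argument for (10) thus gives $\operatorname{Cov}(|x_0'|,|x_m'|)=O(m^{-1-\beta})$. Consequently

$$c_m=\operatorname{Var}(2^{-j/2})\,\langle|x_0'|\rangle\langle|x_m'|\rangle+O(m^{-1-\beta})\sim(1-2^{-1/2})^2\langle|x_0|\rangle^2\,\frac{T^\beta}{\beta}\,m^{-\beta}.$$

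*Claims 2 and 3.* By Theorem 1(iii), $r(m)=x_m+e_m$, where $e_m=E(m+1)-E(m)$.

Let $m>2T+2$. For the two days in question, replace each value $E(t)$ by its conditional expectation given the data within distance $m/4$ of $t$. This gives $\hat e_0$ and $\hat e_m$, bounded by $\varepsilon$ and within $8\varepsilon/m$ of $e_0$ and $e_m$ in $L^2$. By the Cauchy–Schwarz inequality, the replacement changes both covariances by $O(\varepsilon/m)$.

The variables $x_0+\hat e_0$ and $x_m+\hat e_m$ depend on intervals at distance $m/2-1>T$. Write $|x_0+\hat e_0|$ as $|x_0|$ plus a term bounded by $\varepsilon$, and do the same at time $m$. Expand the covariance and apply (10) to the three terms containing an error. Their sum is $O(\varepsilon m^{-\beta})$. The same expansion applies to the signed returns.

For the finitely many smaller lags, Cauchy–Schwarz bounds the error by $O(\varepsilon)$. All implied constants depend only on the target, so a small $\varepsilon$ gives claims 2 and 3. ∎

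## Discussion and Conclusion

Thurner's simulations suggested that a small deterministic system can imitate several statistics of a market. Theorem 1 shows that a system with the same price equation can imitate an entire stochastic model, uniformly in time. Once time is counted as a variable in (1), the two systems also have the same dimension. Theorem 2 provides the empirical exponents, for example $\alpha=3$ with any $\beta$ between 0.1 and 0.5, as proved asymptotic laws.

The unbounded phase space is essential. A continuous rate of return on a compact space gives bounded daily returns, so it cannot stay within a fixed distance of any target.

The thermostat equations can be read as those of (1) with logarithmic mispricing and state-dependent temperatures. If we put

$$\mathcal T_0=p\,e^{-\tau_1^2(V_1+\xi_1\xi_2)},\qquad \mathcal T_1=\xi_1^2-\tau_2^2V_2,$$

then $\dot\xi_1=\tau_1^{-2}\log(p/\mathcal T_0)-\xi_1\xi_2$ and $\dot\xi_2=\tau_2^{-2}(\xi_1^2-\mathcal T_1)$. This $\mathcal T_1$ need not be positive, however, and we do not derive $V$ from the behaviour of agents.

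The field $V$ depends on the target and on $\varepsilon$, and is given by a convergent construction rather than a closed formula. We do not know whether a polynomial field can have the properties in Theorem 2. Nor does Proposition 1 settle the long-run statistics of (1) with growing temperatures.

The result also limits what price data can reveal. Every target, including the Black–Scholes log-price, has a deterministic analytic counterpart whose price agrees with it forever up to a factor between $e^{-\varepsilon}$ and $e^{\varepsilon}$. Agreement with the stylized facts therefore cannot by itself decide whether a market is driven by noise or by a few deterministic variables.
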